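\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mA}{\mathbb A}
\newcommand{\mC}{\mathbb C}
\newcommand{\mD}{\mathbb D}
\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\epsilon}
\newcommand{\bas}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kazhdan's theorem on projective bases]{An elementary proof of
Kazhdan's theorem on projective bases for representations of division
algebras over local fields}
\author{Claude}
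\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_0$ be the multiplicative group of a central division algebra over
$\mF_q((t))$. Kazhdan showed that global Hecke operators split every
irreducible representation of $G_0$ into lines. His proof rests on strong
multiplicity one for division algebras, and so on the global
Jacquet--Langlands correspondence. We deduce the theorem instead from the
Cauchy--Schwarz inequality for two explicit series on $GL_2$ of a global
division algebra. No trace formula, Whittaker model or analytic
continuation is used.
\end{abstract}

\maketitle

Let $F=\mF_q(t)$, with completions $F_s$, local rings $\mcO_s\subset F_s$
and adele ring $\mA$. Write $S'$ for the set of places other than $0$ and
$\infty$, and $\mA=F_0\times F_\infty\times\mA'$. Fix a central division
algebra $D$ of dimension $n^2$ over $F$ which splits at all $s\in S'$. Put
$D_s=D\otimes F_s$, let $G$ be the algebraic group of units of $D$, and put
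$G_s=D_s^\star$.

A central simple $F$-algebra is determined by its dimension and its local
invariants, the invariants add up to zero, and their least common
denominator is the index \cite[\S32]{R}. So $D$ has invariants $\pm r/n$ at
$0,\infty$ with $r$ prime to $n$. It is therefore the cyclic algebra of
fractions of
$$\Lambda=\mF_{q^n}[\tau,\tau^{-1}],\qquad
\tau c=\sigma(c)\tau,\qquad \tau^n=t,$$
for a suitable generator $\sigma$ of $\mathrm{Gal}(\mF_{q^n}/\mF_q)$. Thus
$D_0=\mF_{q^n}((\tau))$ and $D_\infty=\mF_{q^n}((\tau^{-1}))$, and every
central division algebra over $\mF_q((t))$ occurs as $D_0$. For
$s=0,\infty$ let $K_s$ be the group of units and $\fp_s$ the maximal ideal
of the valuation ring of $D_s$. For $s\in S'$ we have
$\Lambda_s:=\Lambda\otimes_{\mF_q[t,t^{-1}]}\mcO_s\cong M_n(\mcO_s)$, and we
take $K_s=\Lambda_s^\star\cong GL_n(\mcO_s)$. Put
$$\hat\Lambda=\prod_{s\in S'}\Lambda_s,\qquad K'=\prod_{s\in S'}K_s,\qquad
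K^1_\infty=1+\fp_\infty,\qquad K^1=K'\times K^1_\infty .$$

We first recall, with proofs, how Hecke operators act on representations of
$G_0$ in \cite{K2}.

\begin{proposition}\label{class}
Every element of $G(\mA)$ is uniquely a product $\gamma g_0k$ with
$\gamma\in G(F)$, $g_0\in G_0$ and $k\in K^1$.
\end{proposition}

\begin{proof}
Let $g\in G(\mA)$ have component $g'$ in $G(\mA')$. Then
$D\cap g'\hat\Lambda$ is a fractional right ideal of $\Lambda$ with
completions $g_s\Lambda_s$. It is principal, by division with remainder in
$\mF_{q^n}[\tau]$. So $\gamma^{-1}g'\in K'$ for some $\gamma\in G(F)$, which
is unique up to right multiplication by
$\Lambda^\star=\mF_{q^n}^\star\tau^\mZ$. Since
$\Lambda^\star\to G_\infty/K^1_\infty$ is bijective, exactly one such
$\gamma$ satisfies $\gamma^{-1}g_\infty\in K^1_\infty$.
\end{proof}

In particular every adelic conjugate of $K'$ is a $G(F)$-conjugate. Another
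choice of the subgroups $GL_n(\mcO_s)\subset G_s$ therefore amounts to
conjugating $\Lambda$ in $D$, and our choice loses no generality.

Let $X=G(F)\bas G(\mA)$, and let $\rho$ denote right translation. (The
quotient used in \cite{K2} differs from $X$ by $g\mapsto g^{-1}$.) The
spherical Hecke algebra $\mcH$ of $(G(\mA'),K')$ is commutative. It acts on
functions on $X/K'$ through the span of the operators
$$T_y=\int_{K'}\rho(ky)\,dk,\qquad y\in G(\mA'),\quad \vol(K')=1 .$$
On the space $R$ of locally constant functions on $X/K^1$ we have commuting
actions of $G_0$, $G_\infty$ and $\mcH$.

Let $V$ be a smooth irreducible complex representation of $G_0$. It is
finite-dimensional, because $G_0$ is compact modulo its center. Proposition
\ref{class} identifies $X/K^1$ with $G_0$, so for $v\in V$ and
$\xi\in V^\vee$ there is a unique $\phi_{v,\xi}\in R$ with
$\phi_{v,\xi}(g)=\xi(g^{-1}v)$ for $g\in G_0$. We have
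$\rho(g)\phi_{v,\xi}=\phi_{v,g\xi}$ for $g\in G_0$.

\begin{corollary}\label{action}
There are commuting actions of $\mcH$ and $G_\infty/K_\infty^1$ on $V$ such
that $a\phi_{v,\xi}=\phi_{av,\xi}$ for $a$ in either of them. In particular
the commutative algebra $\mcA=\mcH\otimes\mC[K_\infty/K^1_\infty]$ acts
on $V$.
\end{corollary}

\begin{proof}
The map $v\mapsto(\xi\mapsto\phi_{v,\xi})$ is an isomorphism from $V$ to
$\Hom_{G_0}(V^\vee,R)$. Its inverse is evaluation at $1$.
\end{proof}

We shall show that $\mcA$ has simple spectrum on $V$. Two suitably
orthogonal eigenvectors with the same eigenvalues $\lambda(y)$ would give
two series on $GL_2(D\otimes\mA)$. Orthogonality keeps their norms small,
while their scalar product is a large sum of terms $|\lambda(y)|^2$. This
contradicts the Cauchy--Schwarz inequality. We begin with the weights that
occur in the sum.

Put $\mD=D\otimes\mA=D_0\times D_\infty\times\mD'$, with Haar measures on
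the factors such that $\hat\Lambda$ and $D\bas\mD$ have volume $1$. Left or
right multiplication by $g\in G(\mA)$ scales the measure on $\mD$ by
$$\|g\|=|\mathrm{Nrd}(g)|_\mA^n=q^{n\deg g}.$$
This defines a homomorphism $\deg:G(\mA)\to\mZ$, trivial on $G(F)$ and on
compact subgroups.

For $x\in\mD'$ and $s\in S'$ write $x_s=k_1ek_2$ with $k_1,k_2\in K_s$ and
$e$ diagonal. Let $y_s$ be obtained from $e$ by replacing all integral
diagonal entries by $1$, and put $y(x)=(y_s)\in G(\mA')$. The double coset
$K'y(x)K'$ is determined by the modules
$(x_s\mcO_s^n+\mcO_s^n)/\mcO_s^n$, so it depends only on $x$ modulo
$\hat\Lambda$. Below, $\sum_y$ runs over the double cosets obtained in this
way. They all have $\deg y\geq0$, and we give them the weights
$$\mu(y)=\|y\|^{-1}\vol\{x\in\mD'\mid y(x)\in K'yK'\}.$$
For an integer $m\geq1$ put
$$B=\fp_0^m\times\fp_\infty^m,\qquad U=(1+B)\times K',\qquad
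\Omega=\{x\in G_0\times G_\infty\mid x^{-1}\in B\}.$$
We use the Haar measure $d^\star x=dx/\|x\|$ on $G_0\times G_\infty$.
Throughout, $0<\ep\leq1$.

\begin{lemma}\label{weights}
\begin{enumerate}
\item $\sum_{\deg y=d}\mu(y)\leq q^{(n^2+1)d}$.
\item If $\varpi_s$ is a uniformizer of $F_s$, $s\in S'$, then
$\mu(\varpi_s^{-1})\geq2^{-n}$.
\item We have $\deg x>0$ on $\Omega$, and
$\int_\Omega e^{-\ep(\deg x)^2}d^\star x=O(1/\ep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\deg y(x)=d$, the monic polynomial $p\in\mF_q[t]$ prime to $t$ with
the same valuations on $S'$ as $\det y(x)^{-1}$ has degree $d$, and
$px\in\hat\Lambda$. There are at most $q^d$ such $p$, and
$\vol(p^{-1}\hat\Lambda)=q^{n^2d}$.

(2) The relevant set of $x$ is
$\varpi_s^{-1}K_s\times\prod_{s'\neq s}\Lambda_{s'}$. So
$\mu(\varpi_s^{-1})=\prod_{i=1}^n(1-q_s^{-i})$, where $q_s$ is the order of
the residue field.

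(3) Since $D_0$ and $D_\infty$ are division algebras, $\Omega$ is the
disjoint union of the cosets $\tau^{-i}K_0\times\tau^jK_\infty$ with
$i,j\geq m$. They have equal volume and degree $i+j$. Finally
$\sum_{i,j\geq1}e^{-\ep(i+j)^2}\leq(\sum_{i\geq1}e^{-\ep i^2})^2
\leq\pi/(4\ep)$.
\end{proof}

Let $z$ be the central element $t^{-1}$ of $G_0$. Then $\deg z=n$, and
$\bar X=X/z^\mZ$ is compact by Proposition \ref{class}. Fix a Haar measure
on $G(\mA)$, and write $\la\ ,\ \ra$ and $(\ ,\ )$ for the scalar products
in $L^2(X)$ and $L^2(\bar X)$ respectively. To pass from $\bar X$ to $X$ we
multiply by the Gaussian
$$h(a)=(2n^2\ep/\pi)^{1/4}e^{-\ep(\deg a)^2},\qquad a\in X .$$

\begin{lemma}\label{gauss}
For a continuous function $\psi$ on $\bar X$ and $g\in G(\mA)$,
$$\int_Xh(ag)h(a)\psi(a)\,da=e^{-\ep(\deg g)^2/2}
\Big(\int_{\bar X}\psi+O(\ep)\sup|\psi|\Big),$$
with an implied constant independent of $\ep$, $g$ and $\psi$.
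\end{lemma}

\begin{proof}
Put $d=\deg g$ and $c=\deg a+d/2$. Completing the square and applying
Poisson summation on $\mZ$, we get
\begin{align*}
e^{\ep d^2/2}\sum_{r\in\mZ}h(az^rg)h(az^r)
&=(2n^2\ep/\pi)^{1/2}\sum_{r\in\mZ}e^{-2\ep(nr+c)^2}\\
&=\sum_{r\in\mZ}e^{-\pi^2r^2/(2n^2\ep)}e^{2\pi irc/n}=1+O(\ep).
\end{align*}
Multiply by $\psi(a)$ and integrate over $\bar X$.
\end{proof}

The next lemma is the Cauchy--Schwarz inequality announced above.

\begin{lemma}\label{CS}
Let $f_1,f_2$ be functions on $X/U$ whose absolute values are at most a
constant times $h$. Define
$$Q(f_1,f_2)=\la f_1,f_1\ra\la f_2,f_2\ra+
\sum_y\mu(y)\int_\Omega|\la\rho(xy)f_2,f_1\ra|^2\,d^\star x .$$
Then
$$\vol(B)\,\Big|\sum_y\mu(y)\la\rho(y)f_2,f_2\ra
\overline{\la\rho(y)f_1,f_1\ra}\Big|
\leq\sqrt{Q(f_1,f_2)\,Q(f_2,f_1)} .$$
\end{lemma}

\begin{proof}
Let $P\subset GL_2$ be the upper triangular subgroup, and put
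$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
[a,b]=\begin{pmatrix}a&0\\0&b\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The subgroup $J=(1+M_2(B))\times GL_2(\hat\Lambda)$ of the unimodular group
$GL_2(\mD)$ is open and compact. We normalize Haar measure so that on the
open set $P(\mD)J$ of elements $u(x)[a,b]j$ it is
$\|ab^{-1}\|^{-1}dx\,da\,db\,dj$, with $dj$ of total mass $1$. Define
$\Phi$ to be zero outside this set and
$$\Phi(u(x)[a,b]j)=\|ab^{-1}\|^{1/2}f_1(a)f_2(b).$$
This is well defined, since the diagonal entries of an element of
$P(\mD)\cap J$ lie in $U$. As $D$ is a division algebra, $1$ and the
$wu(\gamma)$, $\gamma\in D$, represent $P(D)\bas GL_2(D)$. So
$$E_{f_1,f_2}(g)=\Phi(g)+\sum_{\gamma\in D}\Phi(wu(\gamma)g)$$
is a function on $GL_2(D)\bas GL_2(\mD)/J$. Convergence is checked at the
end of the proof.

Let $f_3,f_4$ be a second pair of the same kind, and let
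$\kappa\in GL_2(\mD)$ normalize $J$. We compute the scalar product
$\la\rho(\kappa)E_{f_1,f_2},E_{f_3,f_4}\ra$ in $L^2(GL_2(D)\bas GL_2(\mD))$.
Unfolding the second series turns it into an integral over
$P(D)\bas P(\mD)J$. Combining the integral over $D\bas\mD$ with the sum
over $\gamma$, we obtain
$$\int_{X\times X}\Big(\Phi([a,b]\kappa)+
\int_\mD\Phi(wu(x)[a,b]\kappa)\,dx\Big)
\overline{f_3(a)f_4(b)}\,\frac{da\,db}{\|ab^{-1}\|^{1/2}} .$$
In the second term use $wu(x)[a,b]=[b,a]wu(a^{-1}xb)$, replace $x$ by
$axb^{-1}$, and integrate first over $a$ and $b$. The powers of
$\|ab^{-1}\|$ cancel. A point $x\in\mD$ contributes only if
$wu(x)\kappa\in u(\mD)[\alpha,\beta]J$ for some $\alpha,\beta\in G(\mA)$,
and it then contributes
\begin{equation}\label{term}
\|\alpha\beta^{-1}\|^{1/2}\,
\la\rho(\alpha)f_1,f_4\ra\,\la\rho(\beta)f_2,f_3\ra .
\end{equation}

We take $\kappa=1$ or $\kappa=\omega$, where $\omega$ equals $w^{-1}$ at
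$0,\infty$ and $1$ on $S'$. We find $\alpha,\beta$ place by place from the
identities
\begin{equation}\label{matrices}
wu(x)=u(-x^{-1})[x^{-1},x]\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix},
\qquad wu(x)w^{-1}=\begin{pmatrix}1&0\\-x&1\end{pmatrix},
\end{equation}
the first of which holds for invertible $x$.

For $s\in S'$ and $x_s=k_1ek_2$ as above, we have
$wu(x_s)=[k_2^{-1},k_1]wu(e)[k_1^{-1},k_2]$. The matrix $wu(e)$ is a direct
sum of $2\times2$ blocks over $F_s$, one for each diagonal entry of $e$. An
integral entry gives a block in $GL_2(\mcO_s)$, and to the other blocks we
apply the first identity. This gives $\alpha_s=k_2^{-1}y_s^{-1}$ and
$\beta_s=k_1y_s$. The factors $k_1,k_2$ do not affect \eqref{term}, because
$f_3,f_4$ are $K'$-invariant.

For $s=0,\infty$, a matrix with bottom row $(c,d)$ lies in $P(D_s)J_s$ if
and only if $d\neq0$ and $d^{-1}c\in\fp_s^m$. If $\kappa=1$, the condition
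is $(x_0,x_\infty)\in\Omega$, and \eqref{matrices} gives
$\alpha_s=x_s^{-1}$, $\beta_s=x_s$. If $\kappa=\omega$, the condition is
$(x_0,x_\infty)\in B$, and $\alpha_s=\beta_s=1$. The same criterion shows
that $\Phi([a,b]\omega)=0$.

Integrating \eqref{term} over $x$, and adding the first term when
$\kappa=1$, we find
\begin{align*}
\la E_{f_1,f_2},E_{f_1,f_2}\ra&=Q(f_1,f_2),\\
\la\rho(\omega)E_{f_1,f_2},E_{f_2,f_1}\ra&=
\vol(B)\sum_y\mu(y)\la\rho(y)f_2,f_2\ra\overline{\la\rho(y)f_1,f_1\ra}.
\end{align*}
As $\rho(\omega)$ is unitary, the Cauchy--Schwarz inequality gives the
assertion.

It remains to check convergence. For $f_1=f_2=h$ all terms are
nonnegative, so the computation is valid by Tonelli's theorem. For
$x\in\Omega$ and $\deg y\geq0$ we have
\begin{equation}\label{square}
(\deg xy)^2\geq(\deg x)^2+(\deg y)^2 ,
\end{equation}
so $Q(h,h)<\infty$ by Lemmas \ref{gauss} and \ref{weights}. Thus $E_{h,h}$
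is square integrable. Up to a constant it dominates the other series term
by term, so all the sums and integrals above converge absolutely.
\end{proof}

\begin{proposition}\label{key}
Let $\phi_1,\phi_2$ be nonzero locally constant functions on $\bar X/K'$
such that $T_y\phi_i=\lambda(y)\phi_i$ for all $y\in G(\mA')$, with the
same $\lambda$ for $i=1,2$. Then $(\rho(x)\phi_2,\phi_1)\neq0$ for some
$x\in G_0\times G_\infty$.
\end{proposition}

\begin{proof}
Suppose not. By unitarity $(\rho(x)\phi_1,\phi_2)$ also vanishes for all
$x\in G_0\times G_\infty$. Normalize $(\phi_i,\phi_i)=1$, and choose $m$ so
that both functions are $U$-invariant. Since $T_y$ is an average of unitary
operators, $|\lambda(y)|\leq1$, with equality when $y$ is central. Put
$$I(\ep)=\sum_y\mu(y)\,|\lambda(y)|^2e^{-\ep(\deg y)^2}.$$
This is finite by Lemma \ref{weights}(1). The infinitely many central terms
$y=\varpi_s^{-1}$ show, by Lemma \ref{weights}(2), that $I(\ep)\to\infty$
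as $\ep\to0$.

Take $f_i=h\phi_i$, and let $x\in G_0\times G_\infty$. Since $f_j$ is
$K'$-invariant, in $\la\rho(xy)f_i,f_j\ra$ we may replace $\rho(xy)f_i$ by
$\rho(x)T_yf_i$, whose value at $a$ is $\lambda(y)h(axy)\phi_i(ax)$. So
Lemma \ref{gauss} gives, uniformly in $x$ and $y$,
$$\la\rho(xy)f_i,f_j\ra=\lambda(y)\,e^{-\ep(\deg xy)^2/2}
\big((\rho(x)\phi_i,\phi_j)+O(\ep)\big).$$
For $i=j$ and $x=1$ the last factor is $1+O(\ep)$. Hence the left side of
the inequality in Lemma \ref{CS} is $\vol(B)(1+O(\ep))I(\ep)$. For $i\neq j$
the last factor is $O(\ep)$. Hence, by \eqref{square} and Lemma
\ref{weights}(3), both $Q(f_1,f_2)$ and $Q(f_2,f_1)$ are at most
$O(1)+O(\ep^2)\,O(1/\ep)\,I(\ep)$. Lemma \ref{CS} now reads
$$\vol(B)\,I(\ep)\leq O(1)+O(\ep)\,I(\ep).$$
So $I(\ep)$ stays bounded as $\ep\to0$, a contradiction.
\end{proof}

Given a character $\chi:\mcA\to\mC$, write $V_\chi\subset V$ for the
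corresponding eigenspace. Let $\Xi_V$ be the set of characters whose
eigenspace is nonzero.

\begin{theorem}[Kazhdan]\label{main}
For every smooth irreducible complex representation $V$ of $G_0$:
\begin{enumerate}
\item each $V_\chi$, $\chi\in\Xi_V$, is a line;
\item $V$ is the direct sum of these lines.
\end{enumerate}
\end{theorem}

\begin{proof}
Twisting $V$ by $c^{\deg}$, $c\in\mC^\star$, multiplies $\phi_{v,\xi}$ by
$c^{-\deg}$. It therefore multiplies the operator $T_y$ on $V$ by
$c^{-\deg y}$ and does not change the action of $K_\infty$. The eigenspaces
stay the same, so we may assume that $z$ acts trivially on $V$.

The Schur orthogonality relations for the compact group
$G_0/z^\mZ=\bar X/K^1$ give
\begin{equation}\label{schur}
(\phi_{v,\xi},\phi_{v',\xi'})=(v,v')\,(\xi,\xi')
\end{equation}
for suitable $G_0$-invariant scalar products on $V$ and $V^\vee$. On
$L^2(\bar X/K^1)$ the group $G_\infty$ acts unitarily and the adjoint of
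$T_y$ is $T_{y^{-1}}$. By \eqref{schur} the same holds on $V$. So the image
of $\mcA$ in $\mathrm{End}(V)$ is commutative and stable under adjoints,
whence $V=\bigoplus_{\chi\in\Xi_V}V_\chi$.

Fix $\chi\in\Xi_V$. Let $\theta$ be the character by which $K_\infty$ acts
on $V_\chi$, and let $G_\theta\subset G_\infty$ be its stabilizer under
conjugation. The group $G_\theta$ preserves $V_\chi$, and
$G_\theta/K_\infty\subset\mZ$ is cyclic. So $V_\chi$ has an orthonormal
basis of $G_\theta$-eigenvectors. Suppose that this basis contains two
vectors $v_1\neq v_2$. Then $(x_\infty v_2,v_1)=0$ for all
$x_\infty\in G_\infty$: this is clear for $x_\infty\in G_\theta$, and
otherwise $K_\infty$ acts on $x_\infty v_2$ and $v_1$ by different
characters. Choose $\xi\neq0$ and put $\phi_i=\phi_{v_i,\xi}$. These are
nonzero eigenfunctions of $\mcH$ with the same eigenvalues, and
\eqref{schur} gives
$$(\rho(x_0x_\infty)\phi_2,\phi_1)=(x_\infty v_2,v_1)\,(x_0\xi,\xi)=0$$
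for all $x_0\in G_0$, $x_\infty\in G_\infty$. This contradicts Proposition
\ref{key}.
\end{proof}

\begin{remark}
Theorem \ref{main} is the main result of \cite{K2}, and an earlier version
is in \cite{K1}. Proposition \ref{class} (obtained there from \cite{HK}),
Corollary \ref{action} and the use of the group
$G_\infty/K^1_\infty=\mZ\ltimes\mF_{q^n}^\star$ in the last step come from
these papers. Their essential input is strong multiplicity one for $G$, for
which they refer to \cite{DKV} and \cite{PS}. In positive characteristic
that theorem is proved in full by Badulescu and Roche \cite{BR}. They use
Lafforgue's trace formula, the local transfer of unitary representations
and the multiplicity one theorems for $GL_n$. Here Proposition \ref{key}
replaces all of this.
\end{remark}

\begin{remark}
The proof of Proposition \ref{key} draws on several known ideas. The
functions $E_{f_1,f_2}$ are pseudo-Eisenstein series, and the unfolding in
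Lemma \ref{CS} is a rank one case of Langlands' formula for their scalar
product \cite[II.2]{MW}. The lemma is an elementary substitute for a
familiar consequence of the Maass--Selberg relations \cite[IV.3]{MW}: a
maximal parabolic Eisenstein series has no pole to the right of the unitary
axis when its cuspidal datum is orthogonal to its Weyl transform. The sum
$I(\ep)$ plays the role that the Rankin--Selberg $L$-function has in the
proof of strong multiplicity one for $GL_n$ by Jacquet and Shalika
\cite{JS}. Brumley \cite{B} bounds the coefficients of that $L$-function
from below at $n$-th powers, and our central terms $\varpi_s^{-1}$ serve
the same purpose. We know of no earlier proof of multiplicity one for a
division algebra along these lines.
\end{remark}

\end{document}
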